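\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\N{{\mathbb N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cC{{\mathcal C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp dimension estimates on toric K\"ahler manifolds]{Sharp dimension estimates for holomorphic functions on toric K\"ahler manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
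\begin{abstract}
We solve the toric case of Yau's dimension comparison problem for holomorphic functions under nonnegative Ricci curvature. On a complete toric K\"ahler manifold of complex dimension $n$ with nonnegative Ricci curvature, and for every positive integer $d$, the holomorphic functions of growth order at most $d$ form a space of dimension at most $\binom{n+d}{n}$. Equality for one $d$ characterizes flat $\C^n$. Nothing is assumed about volume growth. The same estimate and rigidity are proved for toric shrinking K\"ahler-Ricci solitons, and for K\"ahler manifolds with nonnegative Ricci curvature that have no symmetry but are asymptotic to a toric cone. The vanishing order estimate given by the three circle theorem is false in this setting. We replace it by an estimate for sums of vanishing orders along divisors and a sharp inequality for finite sets of lattice points.
\end{abstract}
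\maketitle

\section{Introduction}
Holomorphic functions of polynomial growth are a basic tool in Yau's program on complete noncompact K\"ahler manifolds with nonnegative curvature. Let $(M^n,g)$ be a complete noncompact K\"ahler manifold of complex dimension $n$, and let $r$ be the distance from a fixed point $o$. All manifolds in this paper are connected. For $d\geq 0$, let $\cO_d(M)$ be the space of holomorphic functions $f$ such that $|f|\leq C(1+r)^d$ for some constant $C$, and put $\cP(M)=\bigcup_d\cO_d(M)$. Yau asked whether nonnegative curvature forces
\begin{equation}\label{eq-dim}
\dim\cO_d(M)\leq\dim\cO_d(\C^n)=\binom{n+d}{n},\qquad d=1,2,\cdots.
\end{equation}
For nonnegative bisectional curvature, this was proved by Ni \cite{Ni} when the volume growth is maximal and by Chen-Fu-Yin-Zhu \cite{CFYZ} in general. Liu then derived the following stronger result from his three circle theorem.

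\begin{thm}[Liu \cite{Liu16}]\label{thm-Liu}
Let $M^n$ be a complete noncompact K\"ahler manifold with nonnegative holomorphic sectional curvature. Then
\begin{equation}\label{eq-ord}
\ord_x(f)\leq d
\end{equation}
for every $x\in M$ and every nonzero $f\in\cO_d(M)$. Consequently \eqref{eq-dim} holds, with equality for some $d$ only if $M$ is biholomorphically isometric to $\C^n$.
\end{thm}

Much less is known when only the Ricci curvature is nonnegative. The spaces $\cO_d(M)$ are finite dimensional by Colding-Minicozzi \cite{CM}. The case $d=1$ of \eqref{eq-dim} follows from Li-Tam \cite{LT}, and its rigidity from Li \cite{Li95} and Cheeger-Colding-Minicozzi \cite{CCM}. Under maximal volume growth, Liu \cite{Liu21} proved $\dim\cO_d(M)\leq Cd^n$ with $C$ depending on $n$ and the asymptotic volume ratio. Recently Wang \cite{Wang} obtained the bound $C(n)(1+d)^n$ with no assumption on the volume. These bounds have the correct order in $d$, but they do not give \eqref{eq-dim}. Two related problems have just been decided, in opposite directions. Lyu-Zhang \cite{LZ} proved the compact analogue of \eqref{eq-dim} for K-semistable Fano manifolds, while a counterexample to the analogue for harmonic functions, in an integer degree, is given in \cite{OAI}.

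In this paper we prove \eqref{eq-dim} and its rigidity, in all dimensions and all degrees, for toric manifolds and for manifolds asymptotic to toric cones. We do not settle the problem for arbitrary K\"ahler manifolds with nonnegative Ricci curvature.

\begin{defn}\label{def-toric}
A complex manifold $M^n$ is called \emph{toric} if the compact torus $T=(S^1)^n$ acts on it by biholomorphisms, and the $(1,0)$-parts $Z_1,\cdots,Z_n$ of the generating vector fields are linearly independent over $\C$ at some point. A \emph{toric K\"ahler manifold} is a toric complex manifold with a $T$-invariant K\"ahler metric.
\end{defn}

We do not require $M$ to be algebraic or of finite topological type. In our first result the metric need not even be invariant. It is enough that
\begin{equation}\label{eq-coarse}
r(t\cdot x)\leq C(1+r(x))\qquad\text{for all } t\in T,\ x\in M,
\end{equation}
which holds whenever $g$ is uniformly equivalent to an invariant metric.

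\begin{thm}\label{thm-main}
Let $M^n$ be a noncompact toric complex manifold, and let $g$ be a complete K\"ahler metric on $M$ with nonnegative Ricci curvature satisfying \eqref{eq-coarse}. Then \eqref{eq-dim} holds for every positive integer $d$. Equality holds for some positive integer $d$ if and only if $M$ is biholomorphically isometric to $\C^n$.
\end{thm}

The theorem applies, for example, to the Calabi-Yau metrics on toric crepant resolutions \cite{FOW,vC}, and to the metrics of non-maximal volume growth in \cite{AC}. It cannot be proved through \eqref{eq-ord}, as the following example shows.

\begin{rem}\label{rem-conifold}
Let $M^3$ be the small resolution of $\{z_1z_2=z_3z_4\}\subset\C^4$ with the toric Ricci-flat metric of \cite{CdO}. Each $z_i$ lies in $\cO_{3/2}(M)$. So $(z_1+z_2-z_3-z_4)^2$ lies in $\cO_3(M)$, and it vanishes to order $4$ at $(1,1,1,1)$. Moving this point by $(\C^*)^3$, we see that \eqref{eq-ord} fails at every point of a dense open set. Also $\dim\cO_{3/2}(M)\geq5>4=\dim\cO_{3/2}(\C^3)$, so the comparison with $\C^n$ is false for non-integer $d$.
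\end{rem}

Our substitute for \eqref{eq-ord} uses several divisors, which need not meet and which depend on the function. A nonzero meromorphic function $f$ has \emph{weight} $u\in\Z^n$ if $f(t\cdot x)=t^uf(x)$ for all $t\in T$. It is then determined by $u$ up to a constant factor, and we denote it by $f_u$. Let $S_d$ be the set of $u$ with $f_u\in\cO_d(M)$, let $\Lambda\subset\Z^n$ be the group generated by $\bigcup_dS_d$, and let $m$ be its rank. Every irreducible hypersurface $D\subset M$ defines a linear form
$$\ell_D:\Lambda\to\Z,\qquad \ell_D(v)=\ord_D(f_v).$$

\begin{thm}\label{thm-order}
Let $M$ be as in Theorem \ref{thm-main}, $d\geq0$ and $u\in S_d$. Then there are irreducible hypersurfaces $D_1,\cdots,D_m$ such that $\ell_{D_1},\cdots,\ell_{D_m}$ are linearly independent and
\begin{equation}\label{eq-order}
\ord_{D_1}(f_u)+\cdots+\ord_{D_m}(f_u)\leq d.
\end{equation}
\end{thm}

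Since the hypersurfaces vary with $u$, this does not embed $\cO_d(M)$ into a space of polynomials of degree $d$. We will instead apply \eqref{eq-order} to one well chosen product of elements of $\cO_d(M)$, and then use the following inequality. Here $\N=\{0,1,2,\cdots\}$ and $|\alpha|=\alpha_1+\cdots+\alpha_m$.

\begin{thm}\label{thm-lattice}
Let $S\subset\N^m$ be a finite nonempty set whose average $\beta$ is not zero, and let $\tau$ be the largest number such that $\tau\beta\in\conv(S)$. If $d$ is a positive integer and $|\tau\beta|\leq d$, then
$$\#S\leq\binom{m+d}{m}.$$
Equality holds if and only if $S=\{\alpha\in\N^m\ |\ |\alpha|\leq d\}$.
\end{thm}

If $|\beta|\leq md/(m+1)$, the conclusion follows from the count of Taylor coefficients used in \cite[Section 2]{LZ}, which is credited there to earlier work of Zhang. The new case is $md/(m+1)<|\beta|\leq d$, where that count is not sufficient. A bound of the same form for lattice points in centered convex bodies was conjectured by Berg-Henk \cite{BH}. Its hypothesis is different from ours and we do not use it.

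Our method also applies to shrinking K\"ahler-Ricci solitons, whose Ricci curvature may change sign. For these, Munteanu-Wang \cite{MW} showed that $\cO_d(M)$ is finite dimensional, and He-Ou \cite{HO} proved the sharp estimate for $d=1$. Toric examples include the solitons of \cite{FIK,BCCD}.

\begin{thm}\label{thm-shrinker}
Let $M^n$ be a complete noncompact toric K\"ahler manifold with $\Ric+\Hess F=\frac12g$ for some smooth function $F$. Then \eqref{eq-dim} holds for every positive integer $d$. Equality holds for some positive integer $d$ if and only if $M$ is biholomorphically isometric to $\C^n$.
\end{thm}

Finally, it suffices to have the symmetry at infinity.

\begin{defn}
A \emph{toric K\"ahler cone} is a toric K\"ahler manifold
$$\cC=(0,+\infty)\times Y,\qquad g_\cC=d\rho^2+\rho^2g_Y,$$
where $Y$ is compact and $T$ acts on the factor $Y$. We define $\cO_d(\cC)$ with $r=\rho$. A complete K\"ahler manifold $(M,J,g)$ is \emph{asymptotic} to $\cC$ if there is an open embedding $\Phi:\{\rho>1\}\to M$ such that $M\setminus\Phi(\{\rho>R\})$ is compact for every $R\geq1$, and
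$$R^{-2}\Phi_R^*g\to g_\cC,\qquad \Phi_R^*J\to J_\cC$$
smoothly on compact subsets of $\cC$ as $R\to+\infty$. Here $\Phi_R(\rho,y)=\Phi(R\rho,y)$.
\end{defn}

\begin{thm}\label{thm-cone}
Let $\cC^n$, $n\geq2$, be a toric K\"ahler cone with nonnegative Ricci curvature, and let $d$ be a positive integer.
\begin{enumerate}
\item $\dim\cO_d(\cC)\leq\binom{n+d}{n}$, with equality if and only if $\cC$ is the flat cone $\C^n\setminus\{0\}$.
\item If $M$ is a complete K\"ahler manifold with nonnegative Ricci curvature asymptotic to $\cC$, then \eqref{eq-dim} holds, with equality if and only if $M$ is biholomorphically isometric to $\C^n$.
\end{enumerate}
\end{thm}

The Reeb field of $\cC$ may be irregular, and in (2) no group needs to act on $M$.

Section 2 collects facts on weights and holomorphic tensors. Section 3 proves Theorem \ref{thm-lattice} and reduces the dimension estimate to a vanishing property of certain tensors. We verify this property under nonnegative Ricci curvature in Section 4, and for solitons and cones in Section 5.

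\section{Preliminaries on toric manifolds}
In this section and the next, $M^n$ is a toric complex manifold and $r\geq0$ is any continuous function satisfying \eqref{eq-coarse}. We use $r$ to define $\cO_d(M)$, $\cP(M)$, $S_d$ and $\Lambda$.

\begin{lem}\label{lem-weight}
\begin{enumerate}
\item Two meromorphic functions of the same weight are proportional.
\item If $v_1,\cdots,v_k\in\Lambda$ are linearly independent, then
$$d\log f_{v_1}\wedge\cdots\wedge d\log f_{v_k}\not\equiv0.$$
\item If $S_d$ is finite, then $\dim\cO_d(M)=\#S_d$.
\end{enumerate}
\end{lem}
\begin{proof}
A function $f$ of weight $u$ satisfies $Z_jf=\sqrt{-1}u_jf$. The quotient of two functions of the same weight is therefore killed by all the $Z_j$. Its differential vanishes on an open set, so it is constant. This proves (1). Up to powers of $\sqrt{-1}$, the values of the form in (2) on $k$-tuples of the $Z_j$ are the $k\times k$ minors of the matrix $(v_1,\cdots,v_k)$, and one of them is not zero.

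If $f\in\cO_d(M)$, each Fourier component $\int_Tt^{-u}f(t\cdot x)dt$ belongs to $\cO_d(M)$ by \eqref{eq-coarse}. So it vanishes unless $u\in S_d$, and then it is a multiple of $f_u$. Hence the functions $f_u$, $u\in S_d$, form a basis.
\end{proof}

Every $v\in\Lambda$ is the difference of two elements of $\bigcup_dS_d$. Thus $f_v$ exists, and it is a quotient of two elements of $\cP(M)$ that have weights.

\begin{defn}
Let $u\in\Lambda$ and $p\geq1$. A \emph{monomial tensor} of weight $u$ and rank $p$ is a nonzero holomorphic section of $(\Omega^1_M)^{\otimes p}$ of the form $\Theta=f_u\Xi$, where $\Xi$ is a linear combination, with constant coefficients, of tensors
$$d\log f_{v_1}\otimes\cdots\otimes d\log f_{v_p},\qquad v_i\in\Lambda.$$
We say that $M$ has the \emph{vanishing property} if, for every $d\geq0$ and every $u\in S_d$, all monomial tensors of weight $u$ have rank at most $d$.
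\end{defn}

For every monomial tensor there are finitely many $h_i\in\cP(M)$, each having a weight, such that
\begin{equation}\label{eq-size}
|\Theta|\leq C|f_u|\Big(\sum_i\big|\nabla\log|h_i|\big|\Big)^p
\end{equation}
away from the zeros of the $h_i$. The norms are those of any given K\"ahler metric.

We also recall the Bochner formula. A real symmetric $J$-invariant two-tensor $A$ acts on $(\Omega_M^1)^{\otimes p}$ as a derivation, which we write as $\Theta\mapsto A\cdot\Theta$. For example, $g\cdot\Theta=p\Theta$. If $\Theta$ is holomorphic, then
\begin{equation}\label{eq-Bochner}
\frac12\Delta|\Theta|^2=|\nabla\Theta|^2+\langle\Ric\cdot\Theta,\Theta\rangle,
\end{equation}
where $\Delta$ is the Riemannian Laplacian. Since $\nabla^{0,1}\Theta=0$, we also have $|\nabla|\Theta|^2|^2\leq2|\Theta|^2|\nabla\Theta|^2$. Hence, where $\Theta\neq0$,
\begin{equation}\label{eq-log-Bochner}
\Delta\log|\Theta|\geq|\Theta|^{-2}\langle\Ric\cdot\Theta,\Theta\rangle.
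\end{equation}

\section{Lattice point inequality and dimension estimate}
In this section we prove Theorem \ref{thm-lattice} and show that the vanishing property implies \eqref{eq-order} and \eqref{eq-dim}. For positive integers $m$ and $d$, write $\alpha=(\alpha_1,\alpha')\in\N\times\N^{m-1}$ and
$$\Sigma=\{\alpha\in\N^m\ |\ |\alpha|\leq d\},\qquad N_0=\#\Sigma=\binom{m+d}{m},\qquad \kappa=\frac{d}{m+1}.$$
The $m+1$ numbers $d-|\alpha|,\alpha_1,\cdots,\alpha_m$ play symmetric roles on $\Sigma$, so each has average $\kappa$.

\begin{lem}\label{lem-sum}
For every real number $w\geq1$,
$$\sum_{\alpha\in\N^m}\big(d+1-w\alpha_1-|\alpha'|\big)_+\leq\Big(1+\frac{\kappa}{w}\Big)N_0.$$
\end{lem}
\begin{proof}
Fix $\alpha'$ with $j=d+1-|\alpha'|\geq1$, and let $K\geq0$ be the largest integer with $Kw<j$. Since $w\geq1$ and $j$ is an integer, $K\leq j-1$. Maximizing a quadratic function of $w$, we get
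$$w\sum_{k=1}^K(j-kw)=Kjw-\frac{K(K+1)}2w^2\leq\frac{Kj^2}{2(K+1)}\leq\frac{j(j-1)}2.$$
So the terms with this $\alpha'$ add up to at most $j+j(j-1)/(2w)$. There are exactly $j$ points of $\Sigma$ over $\alpha'$, and the sum of their first coordinates is $j(j-1)/2$. Summing over $\alpha'$ gives $N_0+\kappa N_0/w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
Let $N=\#S$. The polytope $\conv(S)$ is defined by finitely many linear inequalities. By the maximality of $\tau\geq1$, one of them, say $\xi\leq c$, satisfies $\xi(\tau\beta)=c$ and $\xi(\beta)>0$. Then $c>0$, and we rescale so that $c=d$. Since $|\tau\beta|\leq d$, the linear form $\xi(\alpha)=\sum\xi_i\alpha_i$ satisfies
\begin{equation}\label{eq-xi}
\xi\leq d\ \text{ on } S,\qquad |\beta|\leq\xi(\beta).
\end{equation}
The coefficients $\xi_i$ may have either sign.

Suppose first that $\xi(\beta)\leq m\kappa=d-\kappa$. By \eqref{eq-xi} and Lemma \ref{lem-sum} with $w=1$,
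$$(1+\kappa)N\leq\sum_{\alpha\in S}(d+1-|\alpha|)\leq\sum_{\alpha\in\N^m}(d+1-|\alpha|)_+\leq(1+\kappa)N_0.$$
So $N\leq N_0$. If $N=N_0$, the middle inequality is an equality. This forces $S\supset\Sigma$, and hence $S=\Sigma$.

Suppose next that $\xi(\beta)>m\kappa$. We will show that $N<N_0$. Some term $\xi_i\beta_i$ is greater than $\kappa$. After permuting the coordinates we may assume that $w=\xi_1$ satisfies
\begin{equation}\label{eq-w}
w\beta_1>\kappa.
\end{equation}
In particular $w>0$. We compress $S$ in the first coordinate. That is, if the points of $S$ over $\alpha'$ have first coordinates $a_0<a_1<\cdots<a_k$, we replace these by $0,1,\cdots,k$. The resulting set $A\subset\N^m$ has $N$ elements, and its average has the form $(\gamma,\beta')$. Since the $a_i$ are distinct nonnegative integers and $\xi(a_k,\alpha')\leq d$, we have
$$a_i\geq i,\qquad \xi(a_i,\alpha')\leq d-w(k-i).$$
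Averaging over $S$, and using $\sum_i(k-i)=\sum_ii$ over each $\alpha'$, gives $\beta_1\geq\gamma$ and $\xi(\beta)\leq d-w\gamma$. Together with \eqref{eq-xi}, this yields
\begin{equation}\label{eq-key}
\beta_1+|\beta'|+w\gamma\leq d.
\end{equation}

If $w\geq1$, then \eqref{eq-w} and \eqref{eq-key} give $w\gamma+|\beta'|<d-\kappa/w$. By Lemma \ref{lem-sum},
$$\Big(1+\frac\kappa w\Big)N<\sum_{\alpha\in A}\big(d+1-w\alpha_1-|\alpha'|\big)\leq\Big(1+\frac\kappa w\Big)N_0.$$
If $0<w<1$, then \eqref{eq-w}, \eqref{eq-key} and $\gamma\leq\beta_1$ give
$$\gamma+|\beta'|\leq d-\beta_1+(1-w)\gamma\leq d-w\beta_1<d-\kappa.$$
By Lemma \ref{lem-sum} with $1$ in place of $w$,
$$(1+\kappa)N<\sum_{\alpha\in A}(d+1-|\alpha|)\leq(1+\kappa)N_0.$$
In both cases $N<N_0$.
\end{proof}

We now return to toric manifolds. The filtration in the next proof is modeled on Klyachko's description \cite{Kl} of equivariant bundles on toric varieties, but the argument does not rely on it.

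\begin{thm}\label{thm-general}
Let $M^n$ be a toric complex manifold with the vanishing property.
\begin{enumerate}
\item For every $d\geq0$ and $u\in S_d$, there are irreducible hypersurfaces $D_1,\cdots,D_m$ such that the $\ell_{D_i}$ are linearly independent and \eqref{eq-order} holds.
\item The estimate \eqref{eq-dim} holds for every positive integer $d$.
\item If equality holds in \eqref{eq-dim} for some positive integer $d$, then $\cO_1(M)$ contains functions $z_1,\cdots,z_n$ with linearly independent weights.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Note that $\ell_D(u)\geq0$ for every $D$. For each integer $k\geq1$, let
$$\Lambda_k=\{v\in\Lambda\ |\ \ell_D(v)=0\text{ for every $D$ with }\ell_D(u)<k\},$$
and let $p_k$ be its rank. Let $\omega_k$ be the wedge product of the forms $d\log f_v$ as $v$ runs through a basis of $\Lambda_k$, with $\omega_k=1$ if $p_k=0$. By Lemma \ref{lem-weight}, $\omega_k\not\equiv0$.

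Near a general point of a hypersurface $D=\{\zeta=0\}$, the form $d\log f_v-\ell_D(v)d\zeta/\zeta$ is holomorphic. So $\omega_k$ has at most a simple pole along $D$, and it has no pole along $D$ when $k>\ell_D(u)$. Since $f_u$ vanishes to order $\ell_D(u)$ along $D$, the meromorphic tensor
$$f_u\,\omega_1\otimes\omega_2\otimes\cdots\otimes\omega_K$$
has no pole along any hypersurface. It is therefore holomorphic. The vanishing property gives $p_1+\cdots+p_K\leq d$ for every $K$. Hence
$$\sum_{k\geq1}p_k\leq d,$$
and $p_k=0$ for large $k$.

The forms $\ell_D$ with $\ell_D(u)<k$ span a space $E_k$ of dimension $m-p_k$, and $E_k\subset E_{k+1}$. Extending bases successively, we choose $D_1,\cdots,D_m$ so that, for every $k$, the first $m-p_k$ of the $\ell_{D_i}$ form a basis of $E_k$ and satisfy $\ell_{D_i}(u)<k$. Then
$$\sum_{i=1}^m\ell_{D_i}(u)=\sum_{k\geq1}\#\{i\ |\ \ell_{D_i}(u)\geq k\}\leq\sum_{k\geq1}p_k\leq d.$$

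(2) Let $S\subset S_d$ be a finite set with at least two elements, and let $b$ be its average. The forms $\ell_D$ are nonnegative on $S$, and by (1) they have no common zero in $\Lambda\setminus\{0\}$. So $b\neq0$. Let $\tau$ be the largest number with $\tau b\in\conv(S)$. The polytope and the vector $b$ are rational, so $\tau b$ is a convex combination of the points of $S$ with rational coefficients. Thus
$$q\tau b=\sum_{u\in S}q_uu,\qquad q_u\in\N,\qquad q=\sum_{u\in S}q_u>0.$$
The function $\prod_uf_u^{q_u}$ belongs to $\cO_{qd}(M)$ and has weight $q\tau b$. Apply (1) to this weight. We obtain an injective linear map
$$L=(\ell_{D_1},\cdots,\ell_{D_m}):\Lambda\otimes\R\to\R^m$$
with $L(S)\subset\N^m$ and $|\tau L(b)|\leq d$. Theorem \ref{thm-lattice} applies to $L(S)$ and gives
$$\#S\leq\binom{m+d}m\leq\binom{n+d}n.$$
So $S_d$ is finite, and \eqref{eq-dim} follows from Lemma \ref{lem-weight}.

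(3) Take $S=S_d$ above. Equality forces $m=n$ and $L(S_d)=\Sigma$. Let $u_i\in S_d$ be the preimage of the $i$-th standard basis vector, and put $z_i=f_{u_i}$. The $u_i$ are linearly independent. The multiple $d\cdot u_i$ also lies in $S_d$, so $z_i^d\in\cO_d(M)$. This means that $z_i\in\cO_1(M)$.
\end{proof}

\section{Toric manifolds with nonnegative Ricci curvature}
In this section $M^n$ is a complete noncompact K\"ahler manifold with nonnegative Ricci curvature. We write $B(R)$ for the geodesic ball of radius $R$ about $o$, and $\av_R$ for the average over $B(R)$. We use two standard inequalities. By Li-Schoen \cite{LS}, every nonnegative subharmonic function $\phi$ satisfies
\begin{equation}\label{eq-mean}
\sup_{B(R/2)}\phi^{\,\theta}\leq C(n,\theta)\av_R(\phi^{\,\theta}),\qquad 0<\theta\leq2.
\end{equation}
By Moser's weak Harnack inequality (see \cite[Chapter 11]{LiBook}), there is $s=s(n)\in(0,1]$ such that every positive superharmonic function $\phi$ on $B(8R)$ satisfies
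\begin{equation}\label{eq-Harnack}
\av_R(\phi^{2s})\leq C(n)\inf_{B(R/2)}\phi^{2s}.
\end{equation}
We first prove a version of Nevanlinna's lemma on the logarithmic derivative.

\begin{lem}\label{lem-log}
For every nonzero $h\in\cP(M)$ there is a constant $C$ such that
$$\av_R\big|\nabla\log|h|\big|^s\leq C\Big(\frac{\log R}{R}\Big)^s\qquad\text{for all }R\geq2.$$
\end{lem}
\begin{proof}
Choose $a>0$ such that $|h|^2+1\leq R^a$ on $B(8R)$ for all $R\geq2$. For $0<\epsilon\leq1$, the function
$$\phi=1+a\log R-\log(|h|^2+\epsilon)$$
is smooth and superharmonic, and $\phi\geq1$ on $B(8R)$. The constants below do not depend on $R$ or $\epsilon$. Since $h$ is not identically zero on $B(1)$, we have $\inf_{B(R/2)}\phi\leq C\log R$. So \eqref{eq-Harnack} gives
$$\av_R(\phi^{2s})\leq C(\log R)^{2s}.$$
Multiplying $\Delta\phi\leq0$ by $\eta^2/\phi$ and integrating by parts, we get
$$\int\eta^2|\nabla\log\phi|^2\leq4\int|\nabla\eta|^2$$
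for every cut-off function $\eta$ supported in $B(2R)$. By volume comparison, $\av_R|\nabla\log\phi|^2\leq CR^{-2}$. Therefore
$$\av_R|\nabla\phi|^s\leq\big(\av_R(\phi^{2s})\big)^{\frac12}\big(\av_R|\nabla\log\phi|^{2s}\big)^{\frac12}\leq C\Big(\frac{\log R}R\Big)^s.$$
Let $\epsilon\to0^+$ and apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-order}]
By Theorem \ref{thm-general}, it suffices to verify the vanishing property. Let $\Theta$ be a monomial tensor of weight $u\in S_d$ and rank $p$. By \eqref{eq-size} and Lemma \ref{lem-log},
$$\av_R|\Theta|^{s/p}\leq CR^{ds/p}\Big(\frac{\log R}R\Big)^s.$$
By \eqref{eq-Bochner}, $|\Theta|^2$ is subharmonic. So \eqref{eq-mean} with $\theta=s/(2p)$ gives
$$\sup_{B(R/2)}|\Theta|\leq CR^{d-p}(\log R)^p.$$
Since $\Theta\not\equiv0$, letting $R\to+\infty$ shows that $p\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
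We have just seen that $M$ has the vanishing property, so \eqref{eq-dim} follows from Theorem \ref{thm-general}. Equality clearly holds on $\C^n$. Conversely, suppose equality holds for some $d$, and let $z_1,\cdots,z_n\in\cO_1(M)$ be given by Theorem \ref{thm-general}. By Lemma \ref{lem-weight}, $dz_1\wedge\cdots\wedge dz_n\not\equiv0$. So the real and imaginary parts of the $z_i$, together with $1$, are $2n+1$ linearly independent harmonic functions of at most linear growth. By \cite{Li95,CCM}, a complete manifold of real dimension $2n$ with nonnegative Ricci curvature that carries so many such functions is isometric to $\R^{2n}$. The complex structure is parallel, so $M$ is biholomorphically isometric to $\C^n$.
\end{proof}

\section{Toric solitons and toric cones}
In this section we prove Theorem \ref{thm-shrinker} and Theorem \ref{thm-cone}. In both settings there is a $T$-invariant real holomorphic vector field $X$. For $v\in\Lambda$, the function $Xf_v$ is either zero or meromorphic of weight $v$. So, by Lemma \ref{lem-weight},
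\begin{equation}\label{eq-eigen}
Xf_v=\lambda(v)f_v
\end{equation}
for a constant $\lambda(v)\in\C$. We put $a(v)=\re\lambda(v)$. It follows that $\mathcal L_X(d\log f_v)=0$, and that a monomial tensor of weight $u$ satisfies
\begin{equation}\label{eq-Lie}
\mathcal L_X\Theta=\lambda(u)\Theta.
\end{equation}

First let $M$ be as in Theorem \ref{thm-shrinker}. After averaging, $F$ is $T$-invariant. Since $\Hess F$ is $J$-invariant, $X=2\nabla F$ is real holomorphic. Normalize $F$ so that $F-|\nabla F|^2$ is the scalar curvature, which is nonnegative by Chen \cite{Chen}. By Cao-Zhou \cite{CZ}, the volume growth is at most Euclidean and
\begin{equation}\label{eq-F}
\frac14(r-C)_+^2\leq F\leq\frac14(r+C)^2.
\end{equation}
So functions of polynomial growth are integrable for $d\mu=e^{-F}dV$. The operator $\Delta_F=\Delta-\nabla F\cdot\nabla$ is symmetric for $\mu$. By Bakry-\'Emery \cite{BE},
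\begin{equation}\label{eq-Poincare}
\int(\phi-\bar\phi)^2d\mu\leq2\int|\nabla\phi|^2d\mu
\end{equation}
for $\phi\in W^{1,2}(\mu)$, where $\bar\phi$ is the mean of $\phi$. The next lemma takes the place of Lemma \ref{lem-log}.

\begin{lem}\label{lem-log-soliton}
If $h\in\cP(M)$ has a weight, then $\log^+\big|\nabla\log|h|\big|\in L^2(\mu)$.
\end{lem}
\begin{proof}
Let $\phi=\log(|h|^2+\epsilon)$ with $0<\epsilon\leq1$. The constants below do not depend on $\epsilon$. We have $\Delta\phi\geq0$, and $|X\phi|\leq C$ by \eqref{eq-eigen}. So $\Delta_F\phi\geq-C$. The function $\psi=\frac\pi2+\arctan\phi$ satisfies
$$0<\psi<\pi,\qquad(1+\phi^2)\psi^2\leq C(1+\phi_+^2).$$
Multiply $\Delta_F\phi\geq-C$ by $\eta^2\psi$, where $0\leq\eta\leq1$ is a cut-off function. Integration by parts and the Cauchy-Schwarz inequality give
$$\int\eta^2\frac{|\nabla\phi|^2}{1+\phi^2}d\mu\leq C+C\int|\nabla\eta|^2(1+\phi_+^2)d\mu.$$
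Letting $\eta\to1$ with $|\nabla\eta|\leq1$, we find that $\chi=\operatorname{arcsinh}\phi$ satisfies $\int|\nabla\chi|^2d\mu\leq C$. For each $\epsilon$ we have $\chi\in L^2(\mu)$, and $|\chi|\leq C$ on a fixed closed ball on which $h\neq0$. So \eqref{eq-Poincare} bounds first $\bar\chi$ and then $\int\chi^2d\mu$, uniformly in $\epsilon$. Finally, $|\nabla\phi|=|\nabla\chi|\cosh\chi$ gives
$$\log^+|\nabla\phi|\leq|\chi|+|\nabla\chi|.$$
The lemma follows by letting $\epsilon\to0^+$ and using Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shrinker}]
Let $u\in S_d$ with $d\geq0$. Since $XF=2|\nabla F|^2\leq2F$, it follows from \eqref{eq-F} that every flow line of $X$ exists for all $t\geq0$ and satisfies $r\leq Ce^t$. Along it, $|f_u|$ is a constant multiple of $e^{a(u)t}$. Hence $a(u)\leq d$.

Let $\Theta$ be a monomial tensor of weight $u$ and rank $p$. We claim that
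\begin{equation}\label{eq-claim}
\text{if $p\geq a(u)$, then $p=a(u)$ and $\nabla\Theta=0$.}
\end{equation}
By \eqref{eq-Lie}, $\nabla_{\nabla F}\Theta=\frac12\lambda(u)\Theta-\Hess F\cdot\Theta$. Combining this with \eqref{eq-Bochner}, \eqref{eq-log-Bochner} and the soliton equation, we obtain
\begin{equation}\label{eq-Bochner-F}
\frac12\Delta_F|\Theta|^2=|\nabla\Theta|^2+\frac{p-a(u)}2|\Theta|^2,\qquad \Delta_F\log|\Theta|\geq\frac{p-a(u)}2.
\end{equation}
Suppose $p\geq a(u)$, and fix $c<\sup\log|\Theta|$. The function $\phi=(\log|\Theta|-c)_+$ is locally Lipschitz and satisfies $\Delta_F\phi\geq0$ weakly. By \eqref{eq-size} and Lemma \ref{lem-log-soliton}, $\phi\in L^2(\mu)$. The inequality
$$\int\eta^2|\nabla\phi|^2d\mu\leq4\int\phi^2|\nabla\eta|^2d\mu$$
for cut-off functions $\eta$ then shows that $\phi$ is constant. As $\phi\not\equiv0$, $|\Theta|$ is constant, and \eqref{eq-claim} follows from the identity in \eqref{eq-Bochner-F}.

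In particular $p\leq a(u)\leq d$. So $M$ has the vanishing property, and \eqref{eq-dim} follows from Theorem \ref{thm-general}. If equality holds for some $d$, let $z_1,\cdots,z_n\in\cO_1(M)$ be given by that theorem. Each $dz_i=z_i\,d\log z_i$ is a monomial tensor of rank $1$ with weight in $S_1$, so it is parallel by \eqref{eq-claim}. By Lemma \ref{lem-weight}, the $dz_i$ form a coframe. After a linear change of coordinates, $z:M\to\C^n$ is a holomorphic local isometry. Since $M$ is complete, $z$ is a covering map, and hence an isometry. The converse is clear.
\end{proof}

Next let $\cC$ be as in Theorem \ref{thm-cone}, and take $X=\rho\partial_\rho$. It is real holomorphic because $\nabla X$ is the identity.

\begin{proof}[Proof of Theorem \ref{thm-cone}(1)]
If $u\in S_d$, then $|f_u|$ is homogeneous of degree $a(u)$, so $a(u)\leq d$. By \eqref{eq-Lie}, a monomial tensor of weight $u$ and rank $p$ satisfies $|\Theta|=\rho^{a(u)-p}\varphi(y)$ for a function $\varphi$ on $Y$. At a maximum point of $\varphi$, \eqref{eq-log-Bochner} gives
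$$0\leq\Delta\log|\Theta|\leq(2n-2)(a(u)-p)\rho^{-2}.$$
Hence $p\leq a(u)\leq d$, and the estimate follows from Theorem \ref{thm-general}. Moreover, if $p=a(u)$, the subharmonic function $|\Theta|^2$ attains its maximum. It is then constant, and $\nabla\Theta=0$ by \eqref{eq-Bochner}. So \eqref{eq-claim} also holds on $\cC$.

In the case of equality we obtain, as in the previous proof, functions $z_i$ with weights such that the $dz_i$ form a parallel coframe. Then $\mathcal L_Xdz_i=\nabla_Xdz_i+dz_i=dz_i$, and so $Xz_i=z_i$ by \eqref{eq-eigen}. After a linear change, $z:\cC\to\C^n$ is a holomorphic local isometry with $|z|=|X|=\rho$. It restricts to a Riemannian covering $Y\to S^{2n-1}$, which is an isometry since $n\geq2$. The converse is clear.
\end{proof}

To pass from the cone to $M$ we use a three circle argument at large scales. Arguments of this kind are well known; see for example \cite{DS,Xu}.

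\begin{lem}\label{lem-compare}
Let $\cC$ be as in Theorem \ref{thm-cone}, and let $M$ be a complete K\"ahler manifold asymptotic to $\cC$. Then $\dim\cO_d(M)\leq\dim\cO_d(\cC)$.
\end{lem}
\begin{proof}
Use $\Phi$ to regard $\rho$ as a function on the end of $M$. It is comparable to $r$ at infinity. On both $M$ and $\cC$, put
$$\|f\|_R^2=R^{-2n}\int_{\{R<\rho<2R\}}|f|^2.$$

Let $f$ be holomorphic on $\{\rho<8\}\subset\cC$, or on all of $\cC$, and bounded near the vertex. Lemma \ref{lem-weight}(1) also holds on $\{\rho<8\}$. So each nonzero Fourier component of $f$ satisfies an equation \eqref{eq-eigen}, and extends to $\cC$ by homogeneity. Its modulus is homogeneous of some degree $a\geq0$, so it belongs to $\cO_a(\cC)$. By Parseval's identity,
\begin{equation}\label{eq-Parseval}
\|f\|_R^2=\sum_uc_uR^{2a(u)},\qquad c_u\geq0,
\end{equation}
where $u$ runs through the weights of $\cP(\cC)$. By Theorem \ref{thm-cone}(1), only finitely many of these weights have $a(u)\leq d+1$. So we can fix $\sigma\in(d,d+1)$ such that no $a(u)$ lies in $(d,\sigma]$. If $f\not\equiv0$, comparing terms in \eqref{eq-Parseval} gives
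\begin{equation}\label{eq-three-cone}
2\|f\|_2^2<4^\sigma\|f\|_1^2+4^{-\sigma}\|f\|_4^2.
\end{equation}

We claim that there is $R_0$ such that
\begin{equation}\label{eq-three}
2\|f\|_{2R}^2\leq4^\sigma\|f\|_R^2+4^{-\sigma}\|f\|_{4R}^2
\end{equation}
for all $R\geq R_0$ and all holomorphic functions $f$ on $M$. Otherwise \eqref{eq-three} fails for some $f_i$ and $R_i\to+\infty$ with $\|f_i\|_{2R_i}=1$. Then $\|f_i\|_{R_i}$ and $\|f_i\|_{4R_i}$ are bounded. For each $c\in(1,8)$, interior elliptic estimates bound $f_i$ uniformly on $\{\rho=cR_i\}$, and the maximum principle bounds it on the compact region inside. So a subsequence of $f_i\circ\Phi_{R_i}$ converges smoothly on compact subsets of $\{0<\rho<8\}$ to a holomorphic function $f$ that is bounded near the vertex. We have $\|f\|_2=1$, and by Fatou's lemma $f$ violates \eqref{eq-three-cone}. This proves the claim.

Let $f\in\cO_d(M)$ and $R\geq R_0$. By \eqref{eq-three}, the sequence $4^{-\sigma k}\|f\|^2_{2^kR}$, $k\geq0$, is convex. It tends to zero because $\sigma>d$. So it is nonincreasing, and
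\begin{equation}\label{eq-doubling}
\|f\|_{2^kR}\leq2^{\sigma k}\|f\|_R\qquad\text{for all }k\geq0.
\end{equation}
Now take an $N$-dimensional subspace of $\cO_d(M)$ and radii $R_i\to+\infty$. For each $i$, choose a basis of the subspace that is orthonormal for $\|\cdot\|_{R_i}$. By \eqref{eq-doubling} and the compactness argument above, the pull-backs of these bases subconverge to $N$ holomorphic functions on $\cC$. The limits are orthonormal for $\|\cdot\|_1$, are bounded near the vertex, and satisfy $\|f\|_{2^k}\leq2^{\sigma k}$. By \eqref{eq-Parseval} and the choice of $\sigma$, they are finite sums of Fourier components with $a(u)\leq d$. So they lie in $\cO_d(\cC)$, and $N\leq\dim\cO_d(\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cone}(2)]
The estimate follows from Lemma \ref{lem-compare} and part (1). If equality holds, then $\cC=\C^n\setminus\{0\}$ by part (1). So the asymptotic volume ratio of $M$ equals $1$. By the rigidity in the Bishop-Gromov theorem, $M$ is isometric to $\R^{2n}$, and hence biholomorphically isometric to $\C^n$. The converse is clear.
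\end{proof}

\end{document}
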